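\documentclass[twoside,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sCoalg}{\mathrm{sCoalg}}
\newcommand{\Coalg}{\mathrm{Coalg}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\sPSh}{\mathrm{sPSh}(\mathcal{C})}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Map}{\mathrm{Map}}
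\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\dq}{/\!\!/}

\begin{document}
\title{Simplicial coalgebras over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Noetherian rings $R$, and the reduced rings $R$, for which the simplicial $R$-coalgebra of chains defines a fully faithful functor from the $R$-local homotopy category of spaces to the homotopy category of simplicial $R$-coalgebras. They are the Artinian Gorenstein local rings whose residue field has characteristic zero, or has characteristic $p$ and satisfies two explicit conditions on Artin--Schreier extensions. We also extend Raptis' embedding theorem from presheaves of algebraically closed fields to a class of presheaves of Gorenstein rings. Over the integers, the chains functor is not faithful, and it identifies all rationally acyclic spaces which have the same homology.
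\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\mathcal{C}$ be a small Grothendieck site and $\cR$ a presheaf of commutative unital rings on it. All coalgebras in this paper are coassociative and cocommutative, and they are counital unless we say otherwise. Raptis \cite[Theorem A]{Ra} constructed a model structure on the category $\sCoalg_{\cR}$ of simplicial $\cR$-coalgebras, whose weak equivalences are the maps that induce isomorphisms on homology sheaves. For a simplicial presheaf $X$, the diagonal turns the free module $\cR\{X\}$ into a coalgebra. The functor $\cR\{-\}$ is left Quillen on the localization $\LL_{\cR}\sPSh$ of simplicial presheaves at the $\cR$-homology equivalences, and its right adjoint $\rho$ takes group-like elements. We study the induced functor
\begin{equation}\label{chains}
\cR\{-\}\colon \Ho(\LL_{\cR}\sPSh)\longrightarrow \Ho(\sCoalg_{\cR}).
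\end{equation}
When $\mathcal{C}$ is a point, $\cR$ is a single ring $R$, and the source is the homotopy category of Bousfield's $R$-local spaces \cite{Bo}.

Goerss \cite{Go} proved that \eqref{chains} is fully faithful for an algebraically closed field. For a perfect field, he expressed the derived unit through homotopy fixed points of the Galois group. Raptis extended the first result to presheaves of algebraically closed fields \cite[Theorem B]{Ra} and the second to constant presheaves, and he pointed out that no extension to general rings was known. Later versions treat motivic spaces \cite{Gu} and equivalences that remember the fundamental group \cite{RWZ, RR}; their embedding theorems are again over fields. Bachmann and Burklund \cite{BB} proved an analogue for $E_\infty$-coalgebras and nilpotent spaces over separably closed fields of characteristic $p$. The closest work over other rings is that of Stelzer \cite{St}, whose main theorem is an embedding over subrings of $\Q$ and over prime fields. Its target is a different homotopy category, formed from the coalgebras which are flat and pointed. Here we keep the target of \eqref{chains} and ask for which rings the embedding theorem is true.

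Our first result is a sufficient condition which applies on every site. We call a field $k$ \emph{tame} if the degree of every finite separable extension of $k$ is invertible in $k$. Fields of characteristic zero and separably closed fields are tame. Recall that an Artinian local ring is \emph{Gorenstein} if its socle is simple, or equivalently, if it is self-injective.

\begin{theoremA}
Let $\cR$ be a presheaf of Artinian Gorenstein local rings with tame residue fields. Suppose that for every morphism $V\to U$ of $\mathcal{C}$, the map $\cR(U)\to\cR(V)$ is flat and the residue field of $\cR(U)$ is separably closed in that of $\cR(V)$. Then \eqref{chains} is fully faithful.
\end{theoremA}

This contains \cite[Theorem B]{Ra}. It also applies to every presheaf of separably closed fields, and to the constant presheaves at $\Q$, at $\overline{\F}_p[x]/(x^n)$ and at the truncated Witt vectors $W_n(\overline{\F}_p)$.

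For a single ring we can give a condition which is both necessary and sufficient. This is the main result of the paper. In characteristic $p$, write $\wp(a)=a^p-a$.

\begin{theoremB}
Let $R$ be a non-zero commutative ring which is Noetherian or reduced. The functor
\[
R\{-\}\colon \Ho(\LL_R\sSet)\longrightarrow\Ho(\sCoalg_R)
\]
is fully faithful if and only if $R$ is an Artinian Gorenstein local ring whose residue field $k$ satisfies one of the following:
\begin{itemize}
\item[(i)] $k$ has characteristic zero;
\item[(ii)] $k$ has characteristic $p>0$, $k=\wp(k)$, and $k'/\wp(k')$ is finite for every finite separable extension $k'$ of $k$.
\end{itemize}
\end{theoremB}

For example, the embedding theorem is true over $\Q[x,y]/(x^2,y^2)$ and false over $\Q[x,y]/(x,y)^2$. It is false over every domain which is not a field. The finiteness condition in (ii) does not follow from $k=\wp(k)$, and (ii) is strictly weaker than tameness (Remark \ref{examples}).

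For $R=\Z$ the failure is much stronger than a lack of fullness. This should be compared with Mandell's theorem that integral $E_\infty$-cochains are faithful on nilpotent spaces of finite type \cite{Ma}.

\begin{theoremC}
Let $X$ and $Y$ be connected simplicial sets with trivial reduced rational homology. If $H_*(X;\Z)\cong H_*(Y;\Z)$ as graded groups, then $\Z\{X\}\cong\Z\{Y\}$ in $\Ho(\sCoalg_{\Z})$. Moreover, $\Z\{-\}$ is not faithful on simply connected finite complexes.
\end{theoremC}

The proofs in \cite{Go, Ra} show that $\rho$ preserves weak equivalences, by splitting off the \'etale part of a coalgebra. We use instead a \emph{left} adjoint of the chains functor, the set of connected components of a coalgebra. Over a field, the decomposition into components is classical \cite[Chapter VIII]{Sw}, and a version of it for flat pointed coalgebras is the basis of \cite{St}. Over a Gorenstein ring, a map into the socle takes the place of the splitting in Goerss' retract argument. The condition on the residue field comes from an analysis of the homotopy fixed points that occur in Goerss' theorem for perfect fields. The remaining negative results use coalgebras which are not flat.

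\medskip
\noindent\textit{Organization of the paper.} Section \ref{prelim} develops the structure theory of coalgebras over Gorenstein rings. In section \ref{proofA}, we prove Theorem A and a Galois equivariant variant. In section \ref{Gsets}, we decide when the trivial action embeds $\F_p$-local spaces in $\F_p$-local $G$-spaces, for a profinite group $G$ of $p$-cohomological dimension at most one. Theorems B and C are proved in sections \ref{proofB} and \ref{proofC}.

\section{Preliminaries on coalgebras over Gorenstein rings}\label{prelim}

In this section, $R$ is an Artinian Gorenstein local ring with residue field $k$, and $s$ generates its socle. The functor $M^\vee=\Hom_R(M,R)$ is exact and preserves length, and the elements of $M^\vee$ separate the points of $M$. We make no flatness assumption on coalgebras.

Let $(A,\Delta,\epsilon)$ be an $R$-coalgebra. The dual $B=A^\vee$ is a commutative $R$-algebra under convolution, and it acts on $A$ by $b\cdot a=(b\otimes1)\Delta(a)$. If $\Delta(a)=\sum a_i'\otimes a_i''$, then $B\cdot a\subseteq\sum Ra_i''$. So every cyclic $B$-submodule of $A$ has finite length over $R$, and there is a primary decomposition
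\[
A=\bigoplus_{x\in\Pi(A)}A_x .
\]
Here $A_x$ consists of the elements killed by a power of the maximal ideal $x\subset B$, and $\Pi(A)$ is the set of those $x$ with $A_x\neq0$. For $x\in\Pi(A)$, the field $B/x$ is finite over $k$.

The map $\Delta$ is $B$-linear for the action on either factor of $A\otimes A$. Hence $\Delta(A_x)\subseteq A_x\otimes A_x$, and the $A_x$ are coalgebras. We call them the \emph{components} of $A$. The counit is non-zero on each of them, since $A_x=\epsilon(A_x)A_x$.

\begin{proposition}\label{adjoint}
The assignment $A\mapsto\Pi(A)$ is left adjoint to $R\{-\}\colon\mathrm{Set}\to\Coalg_R$. The unit $\eta\colon A\to R\{\Pi(A)\}$ sends $a\in A_x$ to $\epsilon(a)x$, and the counit $\Pi(R\{X\})\to X$ is a bijection.
\end{proposition}
\begin{proof}
A coalgebra map $f\colon A\to A'$ is linear over $f^\vee\colon A'^\vee\to B$. For $x\in\Pi(A)$, the ideal $x'=(f^\vee)^{-1}(x)$ is maximal, because $B/x$ is finite over $k$. We have $f(A_x)\subseteq A'_{x'}$, and $f(A_x)\ne0$ because $f$ preserves the counit. Thus $\Pi$ is a functor. The components of $R\{X\}$ are the summands $Rx$ for $x\in X$. A coalgebra map $A\to R\{X\}$ therefore sends each $A_x$ to one such summand, and on $A_x$ it must be given by the counit.
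\end{proof}

\begin{lemma}\label{basechange}
Let $R\to S$ be a flat map to an Artinian Gorenstein local ring with residue field $l$, and suppose that $k$ is separably closed in $l$. If $A$ has exactly one component, then so does the $S$-coalgebra $A\otimes_RS$.
\end{lemma}
\begin{proof}
Write $A=A_x$. Let $A'\subseteq A$ be a non-zero $B$-submodule of finite length. Choose a finitely generated $R$-submodule $A''\subseteq A$ such that $\Delta(A')$ lies in the image of $A''\otimes A$. The dual of $A\otimes S$ is $\Hom_R(A,S)$, and the action of one of its elements on $A'\otimes S$ depends only on the restriction of that element to $A''$. Since $R$ is self-injective and $S$ is flat, the map
\[
B\otimes_R S\longrightarrow A''^\vee\otimes_R S=\Hom_R(A'',S)
\]
is surjective. So $\Hom_R(A,S)$ preserves $A'\otimes S$, and acts on it through a quotient of $(B/\ann A')\otimes_RS$. This Artinian ring is local, because its quotient by a nilpotent ideal is the local ring $(B/x)\otimes_kl$. Hence $A'\otimes S$ lies in a single component. These submodules are non-zero by faithful flatness, and $A\otimes S$ is their directed union.
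\end{proof}

\begin{lemma}\label{section}
If $k$ is tame, there is an $R$-linear map $\sigma\colon k\{\Pi(A)\}\to A$, natural in $A$, such that $\eta\sigma(x)=sx$ for all $x\in\Pi(A)$.
\end{lemma}
\begin{proof}
By tameness, we can average over the conjugates of an element of $\bar k$. This gives a $k$-linear retraction of $\bar k$ onto the perfect closure of $k$. Compose it with any $k$-linear retraction of the perfect closure onto $k$. The result is an $\mathrm{Aut}(\bar k/k)$-invariant functional $\lambda\colon\bar k\to k$ with $\lambda(1)=1$. It defines a functional $\lambda$ on every finite extension of $k$, compatibly with all $k$-embeddings.

For $x\in\Pi(A)$, let $A[x]\neq0$ be the submodule killed by $x$. Since $b(a)=\epsilon(b\cdot a)$, evaluation defines an injective $B$-linear map $A[x]\to(B/x)^\vee$. The target is one-dimensional over $B/x$, so this map is bijective. Thus there is an element $\sigma(x)\in A[x]$ with
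\[
b(\sigma(x))=\lambda(b\bmod x)\,s\qquad\text{for all }b\in B.
\]
This formula determines $\sigma(x)$ among all elements of $A$, so the compatibility of the functionals $\lambda$ makes $\sigma$ natural. Taking $b=\epsilon$ gives $\eta\sigma(x)=sx$.
\end{proof}

\section{Proof of Theorem A}\label{proofA}

\subsection{}
Let $\cR$ be as in Theorem A. Its restriction maps are faithfully flat, hence injective. Let $A$ be an $\cR$-coalgebra and $V\to U$ a morphism. By Lemma \ref{basechange} and Proposition \ref{adjoint}, the restriction $A(U)\to A(V)$ maps each component into a unique component. So $U\mapsto\Pi(A(U))$ is a presheaf, and $\eta$ is a map of presheaves. Applying this in each simplicial degree, we obtain an adjunction
\begin{equation}\label{newadj}
\Pi\colon\sCoalg_{\cR}\rightleftarrows\sPSh:\cR\{-\}
\end{equation}
whose counit is an isomorphism.

\begin{proposition}\label{homotopical}
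The functor $\Pi$ sends weak equivalences to $\cR$-homology equivalences.
\end{proposition}
\begin{proof}
The characteristic of $\cR(U)$ is constant on each connected component of $\mathcal{C}$, so we may assume it is constant. It is $0$ or a prime power $p^e$. Let $k_0$ be $\Q$ or $\F_p$ accordingly.

Let $f$ be a weak equivalence, and let $C$ be the mapping cone of the map of chain complexes induced by $\Z\{\Pi(f)\}$. It is a presheaf of complexes of free abelian groups. It suffices to show that $C\otimes k_0$ is locally acyclic, since $\cR$ has a finite filtration whose quotients are presheaves of $k_0$-vector spaces.

The unit gives a map of presheaves $\eta\colon\mathrm{Cone}(f)\to C\otimes\cR$. For each fixed $U$, Lemma \ref{section} gives a chain map $\sigma\colon C(U)\otimes k_0\to\mathrm{Cone}(f)(U)$ with $\eta\sigma(z)=z\otimes s_U$, where $s_U$ generates the socle of $\cR(U)$. We do not need $\sigma$ to be natural in $U$. Let $z$ be a cycle of $C(U)\otimes k_0$. Since $\mathrm{Cone}(f)$ is locally acyclic, there is a covering of $U$ such that $z\otimes s_U$ becomes a boundary in $C(V)\otimes\cR(V)$ for each of its members $V\to U$. Note that $s_U$ is non-zero in $\cR(V)$.

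In characteristic zero, apply a $\Q$-linear map $\cR(V)\to\Q$ which sends $s_U$ to $1$. This shows that $z$ is locally a boundary, as required.

In characteristic $p^e$, the element $s_U$ has additive order $p$. As $\Z/p^e$ is self-injective, there is an additive map $\cR(V)\to\Z/p^e$ which sends $s_U$ to $p^{e-1}$. It follows that the inclusion $\Z/p\to\Z/p^e$ induces the zero map from the homology sheaves of $C/p$ to those of $C/p^e$. Let $\cH_n$ be the homology sheaves of $C$, and compare the universal coefficient sequences
\[
0\to\cH_n/m\to\cH_n(C/m)\to\cH_{n-1}[m]\to0
\]
for $m=p$ and $m=p^e$. On the right-hand terms the induced map is the inclusion, so $\cH_n[p]=0$ for all $n$. On the left-hand terms it is multiplication by $p^{e-1}$, which is now injective. So $\cH_n/p=0$ too, and $C/p$ is locally acyclic.
\end{proof}

Both functors in \eqref{newadj} preserve weak equivalences, if we use the $\cR$-homology equivalences in $\sPSh$. They therefore induce an adjunction of homotopy categories. Its counit is still an isomorphism, so its right adjoint \eqref{chains} is fully faithful. This proves Theorem A.

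\subsection{}
Now let $R$ be an Artinian Gorenstein local ring with an arbitrary residue field $k$, and let $G$ be the absolute Galois group of $k$. The strict henselization $R^{sh}$ is a union of finite Galois extensions of $R$. It is faithfully flat over $R$, and it is an Artinian Gorenstein local ring with separably closed residue field.

Let $\sSet(G)$ denote the category of simplicial discrete $G$-sets, and let $\LL_R\sSet(G)$ be its localization at the maps which are $R$-homology equivalences of underlying simplicial sets \cite{Go2}, \cite[Section 6]{Ra}. For perfect fields, the following result is due to Goerss \cite{Go}.

\begin{proposition}\label{galois}
The functor $X\mapsto R^{sh}\{X\}^G$ induces a fully faithful functor $\Ho(\LL_R\sSet(G))\to\Ho(\sCoalg_R)$. On simplicial sets with trivial action, it agrees with $R\{-\}$.
\end{proposition}
\begin{proof}
By Galois descent, $A\mapsto A\otimes_RR^{sh}$ identifies $R$-coalgebras with $R^{sh}$-coalgebras that carry a discrete semilinear $G$-action. It preserves and reflects weak equivalences. The action of $G$ on $\Pi(A\otimes R^{sh})$ is discrete, since the stabilizer of a component contains the stabilizer of any of its non-zero elements. The adjunction of Proposition \ref{adjoint} over $R^{sh}$ is compatible with semilinear automorphisms. Hence $A\mapsto\Pi(A\otimes R^{sh})$ is left adjoint to $X\mapsto R^{sh}\{X\}^G$, and the counit is an isomorphism. Both functors preserve weak equivalences, by Proposition \ref{homotopical} applied to $R^{sh}$. We conclude as before.
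\end{proof}

\section{Comparison with simplicial $G$-sets}\label{Gsets}

Throughout this section, $G$ is a profinite group with $\mathrm{cd}_p(G)\le1$. Thus $H^i(N,A)=0$ for all $i\ge2$, all open subgroups $N$, and all discrete $p$-primary torsion modules $A$. Let $c$ be the functor which gives a simplicial set the trivial action.

\begin{theorem}\label{trivialaction}
The functor $c\colon\Ho(\LL_{\F_p}\sSet)\to\Ho(\LL_{\F_p}\sSet(G))$ is fully faithful if and only if $H^1(G,\F_p)=0$ and $H^1(N,\F_p)$ is finite for every open subgroup $N$.
\end{theorem}

\subsection{}
We work in the $\infty$-category $\cX$ presented by $\sSet(G)$ with the underlying weak equivalences \cite{Go2}. It is the $\infty$-topos of hypercomplete sheaves on the site of finite discrete $G$-sets (see \cite[Section 6.5]{Lu}). For an open subgroup $N$, the functor $\Gamma(N,-)$ of sections over $G/N$ preserves limits, and $\Gamma=\Gamma(G,-)$ is right adjoint to $c$. The underlying space is $|X|=\mathrm{colim}_N\Gamma(N,X)$. The functor $|-|$ is conservative and preserves colimits and finite limits. We call $f$ a \emph{mod $p$ equivalence} if $|f|$ is an $\F_p$-homology equivalence, and ``local'' will refer to this class of maps.

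Let $D(G)$ be the derived $\infty$-category of discrete $G$-modules. For $E\in D(G)$ we have $\pi_i\Gamma(N,\Omega^\infty E)=H^{-i}(N,E)$. If $\pi$ is a discrete group, then passing to the fibre and to homotopy orbits identifies objects over $cB\pi$ with objects carrying a $\pi$-action. If $\pi$ acts on $E\in D(G)$, we put $K_\pi(E)=(\Omega^\infty E)_{h\pi}$. We use the same notation for spaces, which form the case $G=1$.

We say that $E$ is \emph{complete} if $\RHom_\pi(C,E)=0$ for every bounded below $C\in D(G)$ with $\pi$-action such that $\F_p\otimes^LC_{h\pi}=0$. Complete objects are closed under shifts, extensions and limits. A complex of $\F_p[G]$-modules with trivial $\pi$-action is complete.

\begin{lemma}\label{local}
Let $\pi$ be a group such that the space $B\pi$ is local. Then $cB\pi$ is local, and so is $K_\pi(E)$ for every complete $E$. Moreover, coproducts of local objects are local.
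\end{lemma}
\begin{proof}
Let $f\colon X\to X'$ be a mod $p$ equivalence in $\sSet(G)$. The space $\Map(X,cB\pi)$ is the groupoid of principal $\pi$-bundles over $X$ with a compatible discrete $G$-action. Since $B\pi$ is local, $f^*$ is an equivalence on groupoids of principal $\pi$-bundles. It is therefore an equivalence on bundles with a compatible action of the abstract group $G$.

Let $P\to X'$ be such a bundle. The stabilizer of a simplex of $P$ is the intersection of the stabilizer of any of its vertices with that of its image in $X'$. So the property of having an open stabilizer is constant on the components of $P$. Every component meets the image of $f^*P$. Hence $P$ is discrete if $f^*P$ is, and $cB\pi$ is local.

Now fix a map $X'\to cB\pi$, and let $C$ be the cone of the map of integral chains on the fibres of $X$ and $X'$. Then $\F_p\otimes^LC_{h\pi}=0$. So $f$ induces an equivalence on spaces of maps to $K_\pi(E)$ over $cB\pi$. Together with the first part, this shows that $K_\pi(E)$ is local.

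The last assertion holds because $f$ is bijective on components and restricts to a mod $p$ equivalence over every $G$-invariant union of components.
\end{proof}

We will use Bousfield's description of local spaces. A group $\pi$ is \emph{$H\F_p$-local} if $\Hom(-,\pi)$ inverts every homomorphism which is bijective on $H_1(-;\F_p)$ and surjective on $H_2(-;\F_p)$. A $\pi$-module $M$ is \emph{$H\Z$-local} if $\Hom_\pi(-,M)$ inverts every module map which is bijective on $H_0(\pi;-)$ and surjective on $H_1(\pi;-)$. By \cite[Theorem 5.5]{Bo}, a connected space $Y$ is local if and only if all its homotopy groups are $H\F_p$-local and its higher homotopy groups are $H\Z$-local $\pi_1Y$-modules.

In that case $B\pi_1Y$ is local, and so is $K(M,n)$ for $M=\pi_nY$. For $n\geq2$, the latter means that $M\simeq\lim_jM\dq p^j$, where $M\dq p^j$ denotes the cone of multiplication by $p^j$.

\subsection{}
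We prove that the conditions of Theorem \ref{trivialaction} are sufficient, so assume that they hold. For a $\pi$-module $M$, put $\widehat M=\lim_jc(M\dq p^j)\in D(G)$.

\begin{lemma}\label{completemodule}
If $M$ is $H\Z$-local, then $\widehat M$ is complete.
\end{lemma}
\begin{proof}
It suffices to show that $cV$ is complete for $V=M/pM$ and $V=M[p]$.

For a complex $W$ of $\F_p$-vector spaces, we have $\RG(N,cW)=\RG(N,\F_p)\otimes W$. By hypothesis, $\RG(N,\F_p)$ has finite total dimension. So $c\colon D(\F_p)\to D(G;\F_p)$ preserves limits, and it has a left adjoint $c_!$. Since $c$ is $t$-exact, $c_!$ preserves bounded below objects. Let $C$ be as in the definition of completeness, and represent $c_!(\F_p\otimes^LC)$ by a bounded below complex $F$ of free $\F_p[\pi]$-modules. Then
\[
\RHom_\pi(C,cV)=\Hom_{\F_p[\pi]}(F,V).
\]
The complex $F\otimes_{\F_p[\pi]}\F_p$ is acyclic, because $c_!$ commutes with homotopy orbits.

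Lift a contraction of this acyclic complex to an $\F_p[\pi]$-linear map $h$ of degree one on $F$, and put $\varphi=dh+hd$. Each $\varphi_n$ induces the identity on coinvariants. So it lifts to an endomorphism $\tilde\varphi_n$ of a free $\Z[\pi]$-module with the same property. Since $M$ is $H\Z$-local, $\Hom_\pi(\tilde\varphi_n,M)$ is bijective. Homomorphisms out of a free module form an exact functor, so the same holds with $V$ in place of $M$. Thus $\Hom(\varphi,V)$ is both an isomorphism and null-homotopic, and $\Hom(F,V)$ is acyclic.
\end{proof}

\begin{proposition}\label{sufficiency}
For every local space $Y$, there is a mod $p$ equivalence $cY\to Y'$ such that $Y'$ is local and $Y\to\Gamma Y'$ is an equivalence.
\end{proposition}
\begin{proof}
The functor $\Gamma$ preserves coproducts, so by Lemma \ref{local} we may assume that $Y$ is connected. Put $\pi=\pi_1Y$. For a finite quotient $\bar G$ of $G$, the map $\bar G\to1$ is bijective on $H_1(-;\F_p)$ and surjective on $H_2(-;\F_p)$. So every homomorphism $\bar G\to\pi$ is trivial, and $\Gamma cB\pi\simeq B\pi$.

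Let $M=\pi_nY$ with $n\geq2$. We need two properties of $\widehat M$.

First, the higher cohomology of $G$ vanishes on trivial $\F_p$-modules. Hence $\RG(G,\widehat M)=\lim_jM\dq p^j=M$, and
\begin{equation}\label{sections}
\Gamma K_\pi(\widehat M[m])\simeq K_\pi(M[m])\qquad\text{for all } m\geq 0.
\end{equation}

Second, $\RG(N,\widehat M)$ is derived $p$-complete, and its reduction modulo $p$ lies in homological degrees $\ge-1$. So $\RG(N,\widehat M)$ itself lies in degrees $\ge-1$. The cone of $cM\to\widehat M$ therefore also lies in degrees $\geq -1$, and its homology is uniquely $p$-divisible. It follows that $K(M,n)\to|\Omega^\infty\widehat M[n]|$ is the inclusion of the fibre of a principal fibration whose base is connected and $\F_p$-acyclic. So it is a mod $p$ equivalence of connected spaces.

Let $Y_n$ be the Postnikov tower of $Y$. We construct a tower of maps $cY_n\to Y_n'$ over $cB\pi$ such that:
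\begin{itemize}
\item[(a)] $Y_n'$ is local and $Y_n\to\Gamma Y_n'$ is an equivalence;
\item[(b)] the map of fibres over $cB\pi$ is a mod $p$ equivalence.
\end{itemize}
Condition (b) implies that $cY_n\to Y'_n$ is a mod $p$ equivalence. Start with $Y_1'=cB\pi$.

The space $Y_n$ is the pullback of the zero section along a $k$-invariant $Y_{n-1}\to K_\pi(M[n+1])$. By Lemmas \ref{local} and \ref{completemodule}, the composite $cY_{n-1}\to K_\pi(\widehat M[n+1])$ extends over $Y'_{n-1}$ as a map over $cB\pi$. Let $Y_n'$ be the pullback of the zero section along this extension. Then (a) follows from \eqref{sections}, because local objects are closed under limits and $\Gamma$ preserves limits. For (b), pass to fibres over $cB\pi$ and to underlying spaces. We obtain a map of principal fibrations with connected fibres which is a mod $p$ equivalence on bases and on fibres, and we apply the Serre spectral sequence.

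Put $Y'=\lim_nY_n'$. It is local, and $\Gamma Y'\simeq Y$. Let $F_n$ be the fibre of $Y_n'\to cB\pi$. By the second property of $\widehat M$, the maps $\Gamma(N,F_n)\to\Gamma(N,F_{n-1})$ have $(n-2)$-connected fibres for every $N$. So the connectivity of $|\lim_m F_m|\to|F_n|$ tends to infinity with $n$. Hence (b) holds in the limit, and $cY\to Y'$ is a mod $p$ equivalence.
\end{proof}

For such $Y$ and any space $X$, the morphisms $cX\to cY$ in the localized category are $[cX,Y']=[X,\Gamma Y']=[X,Y]$. Thus $c$ is fully faithful.

\subsection{}
We turn to necessity. The object $cB\F_p$ is local by Lemma \ref{local}, and $\pi_0\Gamma cB\F_p=H^1(G,\F_p)$. So $c$ can be full only if $H^1(G,\F_p)=0$.

For the rest of the section, suppose that $H^1(N,\F_p)$ is infinite for some open subgroup $N$. We will show that $c$ is not full. The idea is that completing a constant module now creates a new module $Q$, and that $Q\otimes Q$ has invariants which can be realized by Whitehead products.

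Let $\Lambda=\F_p[[x]]$ and $\K=\F_p((x))$. Form $\Lambda'=\lim_jc(\Lambda/x^j)$ in the derived category of discrete $\Lambda[G]$-modules. For a finite discrete $\F_p[G]$-module $D$, we have $H^i(N,D\otimes\Lambda')=H^i(N,D)[[x]]$. Hence there is an exact triangle
\begin{equation}\label{triangle}
c\Lambda\longrightarrow\Lambda'\longrightarrow Q[-1],\qquad Q=\mathrm{colim}_N\,\bigl(H^1(N,\F_p)[[x]]\bigr).
\end{equation}
The first map is an equivalence modulo $x$, so $Q$ is a discrete $\K[G]$-module. The long exact cohomology sequence gives $H^1(N,Q)=0$ for all open $N$, and
\begin{equation}\label{invariants}
(D\otimes_{\F_p} Q)^G\cong H^1(G,D)[[x]]\big/\bigl(H^1(G,D)\otimes\Lambda\bigr).
\end{equation}
This group is non-zero exactly when $H^1(G,D)$ is infinite.

\begin{lemma}\label{norm}
There are an open normal subgroup $N$ and elements $q_+,q_-\in Q^N$ such that $\sum_{g\in G/N}gq_+\otimes gq_-\neq0$ in $Q\otimes_\K Q$.
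\end{lemma}
\begin{proof}
Let $P$ be a Sylow pro-$p$ subgroup of $G$. Passing to the colimit over the open subgroups containing $P$ gives $H^1(P,Q)=0$. A finite-dimensional discrete $\K[G]$-module $W$ is an iterated extension of trivial $P$-modules. So $H^1(P,W\otimes_\K Q)=0$, and hence $H^1(G,W\otimes_\K Q)=0$. It follows that $(-\otimes_\K Q)^G$ is exact on discrete $\K[G]$-modules. By Baer's criterion, $Q^N$ is then an injective, hence projective, $\K[G/N]$-module for every open normal $N$.

By Shapiro's lemma and d\'evissage, there is a simple $\F_p[G]$-module $D$ with $H^1(G,D)$ infinite. Put $D_\K=\K\otimes D$. This is again simple, since $\mathrm{End}_G(D)$ is a finite field and its tensor product with $\K$ is a field. By \eqref{invariants}, $(D_\K\otimes_\K Q)^G\neq0$, so the dual $D_\K^*$ embeds in $Q$. We claim that $D_\K$ is a subquotient of $Q$.

Let $N_1$ be the kernel of the action on $D$. By inflation and restriction, there are infinitely many continuous $G$-equivariant homomorphisms $N_1\to D$. Two which are independent over $\mathrm{End}_G(D)$ define a surjection $N_1\to D\oplus D$. Let $N_2$ be its kernel, and let $\fa$ be the augmentation ideal of $\K[N_1/N_2]$. The module $I=Q^{N_2}$ is free over this local ring. So there are $G$-equivariant isomorphisms
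\[
\fa^2I/\fa^3I\cong(\fa^2/\fa^3)\otimes_\K(I/\fa I)\cong(\fa^2/\fa^3)\otimes_\K Q^{N_1},
\]
where the second is given by the norm. The module $\fa^2/\fa^3$ contains $D_\K\otimes D_\K$ as a summand, and $Q^{N_1}$ contains $D_\K^*$. So $D_\K\otimes D_\K\otimes D_\K^*$ is a subquotient of $Q$. It surjects onto $D_\K$, which proves the claim.

Exactness now gives $(Q\otimes_\K Q)^G\neq0$. A non-zero invariant lies in $Q^N\otimes_\K Q^N$ for some open normal $N$. This is a projective $\K[G/N]$-module, so all its invariants are norms. In particular, the norm of some decomposable tensor is non-zero.
\end{proof}

\begin{lemma}\label{lifting}
Let $P=S^6\cup_pe^7$, and let $E\in\cX$ be pointed. Every $G$-invariant element of $[P,|E|]_*$ is induced by a map $cP\to E$.
\end{lemma}
\begin{proof}
Let $U$ be the $1$-connected cover of the pointed mapping object from $S^4\cup_pe^5$ to $E$. Its homotopy groups $A_i=\pi_i|U|$ are killed by $p^2$, and $A_2=[P,|E|]_*$. We must show that $\pi_2\Gamma U\to A_2^G$ is surjective. The spaces $\Gamma(N,K(A_i,i))$ are $(i-2)$-connected, so $U$ is the limit of its Postnikov tower. The obstructions to lifting an element of $A_2^G$ through this tower lie in the groups $H^{i-1}(G,A_i)$ for $i\ge3$, which vanish.
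\end{proof}

\begin{proposition}\label{necessity}
The functor $c$ of Theorem \ref{trivialaction} is not full.
\end{proposition}
\begin{proof}
Let $\pi$ be the discrete group $\Z_p$, whose classifying space is local. Let $a\in\pi$ act on the triangle \eqref{triangle} by $(1+x)^{\pm a}$, and indicate the choice of sign by a subscript. Put $A_\pm=\Omega^\infty c\Lambda_\pm[5]$ and $A'_\pm=\Omega^\infty\Lambda'_\pm[5]$. We have $\pi$-equivariant fibre sequences
\[
K(Q_\pm,3)\longrightarrow A_\pm\longrightarrow A'_\pm\longrightarrow K(Q_\pm,4).
\]

\emph{Step 1: a local object.} Give $V=Q\otimes_\K Q$ the trivial $\pi$-action. The pairing $Q_+\otimes Q_-\to V$ is $\pi$-invariant. Let $F$ be the fibre of the resulting cup product
\[
A'_+\times A'_-\longrightarrow A'_+\wedge A'_-\longrightarrow K(Q_+,4)\wedge K(Q_-,4)\longrightarrow K(V,8),
\]
and put $Z=F_{h\pi}$. Each $\Lambda_\pm/x^j$ is an iterated extension of trivial $\pi$-modules $\F_p$, so $\Lambda'_\pm$ is complete. By Lemma \ref{local}, $Z$ is a pullback of local objects, hence local. For the same reason, the space
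\[
Y_1=(K(\Lambda_+,5)\times K(\Lambda_-,5))_{h\pi}
\]
is local.

We have $\pi_4|F|=Q\oplus Q$ and $\pi_7|F|=V$. Since the fibration is classified by the cup product, the Whitehead product of $(q,0)$ and $(0,q')$ is $q\otimes q'$, up to a universal sign.

The cup product factors through the smash product, so $A'_+\vee A'_-$ has a canonical lift to $F$. The map $A_+\wedge A_-\to K(V,8)$ is equivariantly null. Hence the induced map $A_+\vee A_-\to F$ extends equivariantly over $A_+\times A_-$.

\emph{Step 2: a mod $p$ equivalence.} Restrict the actions to $\Z\subset\pi$, with generator $t$. Let $T$ be the mapping telescope of the equivariant self-map $t-1$ of $\Z_+\wedge S^3$. Its reduced homology is $\Z[t^{\pm1},(t-1)^{-1}]$, in degree $3$.

Choose $N$ and $q_\pm$ as in Lemma \ref{norm}. As $t-1$ acts invertibly on $Q_\pm$, the element $q_\pm$ determines an equivariant map $(G/N)_+\wedge T\to K(Q_\pm,3)$. Let $E_\pm$ be the cofibre of its composite with $K(Q_\pm,3)\to A_\pm$. The fibre sequence above gives a factorization $A_\pm\to E_\pm\to A'_\pm$. The space $|E_\pm|$ is $3$-connected, and
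\[
\pi_4|E_\pm|=\Z[G/N]\otimes\Z[t^{\pm1},(t-1)^{-1}].
\]
The generator $\alpha_\pm=1\otimes1$ is fixed by $N$, and it maps to $q_\pm\in\pi_4|A'_\pm|$ up to sign. Put
\[
Y=(K(\Lambda_+,5)\vee K(\Lambda_-,5))_{h\Z},\qquad Y'=(E_+\vee E_-)_{h\Z}.
\]
Since $t-1$ acts invertibly on the relative homology of $(E_\pm,A_\pm)$, the map $cY\to Y'$ is a mod $p$ equivalence. By Step 1, there is a map $Y'\to Z$ whose restriction to $cY$ factors through $cY_1$.

\emph{Step 3: a morphism which is not constant.} The sum of Whitehead products
\[
w=\sum_{g\in G/N}[g\alpha_+,g\alpha_-]\in\pi_7|E_+\vee E_-|
\]
is $G$-invariant. Its image in $\pi_7|Z|=V$ is $\pm\sum gq_+\otimes gq_-\ne0$. By Lemma \ref{lifting}, the composite of $w$ with the pinch map $P\to S^7$ is induced by a map $cP\to E_+\vee E_-\to Y'$. The composite $P\to|Z|$ is essential, because $V=V/pV$ injects into $[P,|Z|]_*$.

The zigzag $cP\to Y'\leftarrow cY$ is a morphism of the localized category. Suppose that it lies in the image of $c$. Since $Y_1$ and $Z$ are local, $cP\to Z$ is then homotopic to a composite $cP\to cY_1\to Z$ induced by a map of spaces $P\to Y_1$. But $P$ is $5$-connected and $Y_1$ is $5$-truncated, so that map is null-homotopic. This is a contradiction.
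\end{proof}

This completes the proof of Theorem \ref{trivialaction}.

\section{Proof of Theorem B}\label{proofB}

\subsection{}\label{gorcase}
First let $R$ be an Artinian Gorenstein local ring with residue field $k$. If $k$ has characteristic zero, then $R\{-\}$ is fully faithful by Theorem A.

Suppose that $k$ has characteristic $p$, so that the $R$-homology equivalences are the $\F_p$-homology equivalences. The absolute Galois group $G$ has $\mathrm{cd}_p(G)\le1$. If an open subgroup $N$ has fixed field $k'$, then $H^1(N,\F_p)=k'/\wp(k')$ \cite[II.2.2]{Se}. By Proposition \ref{galois}, $R\{-\}$ is fully faithful if and only if $c$ is. By Theorem \ref{trivialaction}, this happens exactly when (ii) holds.

It remains to prove that full faithfulness forces $R$ to be an Artinian Gorenstein local ring.

\subsection{}
We fix some notation. A simplicial non-counital coalgebra $(\bar A,\bar\Delta)$ determines a simplicial coalgebra $A=R\oplus\bar A$, in which $1$ is group-like and $\Delta(a)=1\otimes a+a\otimes1+\bar\Delta(a)$ for $a\in\bar A$. For a pointed simplicial set $Y$, the coalgebra $R\{Y\}$ arises in this way from the reduced chains $\bar R\{Y\}$. We use normalized chains $N_m=\bigcap_{i>0}\ker d_i$, with differential $d_0$.

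If $R$ has characteristic zero, let $\Z_R$ be the ring obtained from $\Z$ by inverting the primes which are invertible in $R$. If $R$ has characteristic $m>0$, let $\Z_R=\prod_{p\mid m}\Z_p$. The $R$-homology equivalences are the homology equivalences with coefficients in $\Z_R$ in the first case, and in $\bigoplus_{p\mid m}\F_p$ in the second. So $R$-localization tensors the homotopy groups of a simply connected space of finite type with $\Z_R$ \cite[Section 4]{Bo}.

\begin{proposition}\label{socle}
Suppose that $R$ has a prime ideal $\fp$ and an ideal $Rv\oplus Rw$ with $\ann(v)=\ann(w)=\fp$. Then $R\{-\}$ is not full.
\end{proposition}
\begin{proof}
Put $k=R/\fp$ and $Y=S^2\vee\Delta^2\vee\Delta^2\vee\Delta^2$, where $S^2=\Delta^2/\partial\Delta^2$. The normalized complex of $\bar k\{Y\}$ is free of rank four in degree $2$ and vanishes in higher degrees. (In this proof, the bar denotes reduced chains.) Let $y$ be the basis element corresponding to $S^2$. Let $M$ be the simplicial $k$-module whose normalized complex is $k^2$, placed in degree $2$.

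Choose maps $\alpha,\beta\colon\bar k\{Y\}\to M$ such that $\alpha(y)=(1,0)$, $\beta(y)=(0,1)$, and $(\alpha,\beta)$ is an isomorphism on $N_2$. Then $(\alpha,\beta)\colon\bar k\{Y\}\to M\oplus M$ is surjective in every simplicial degree. The map $\alpha+\beta\colon\bar k\{Y\}^{\oplus2}\to M$ is a surjective weak equivalence, so its kernel $J$ is acyclic. Regard $J$ as a submodule of $\bar R\{Y\}$ through the embedding $(a,b)\mapsto va+wb$, and put $\bar A=\bar R\{Y\}/J$.

For $a,b\in\bar R\{Y\}$, the relation $va=wb$ holds in $\bar A$ whenever $\alpha(a)=\beta(b)$. In particular $va=0$ if $\alpha(a)=0$. We claim that $v$ and $w$ kill $\bar A\otimes\bar A$. Given $a$ and $a'$ of the same degree, choose $b$ and $a''$ with
\[
\alpha(b)=0,\qquad\beta(b)=\alpha(a),\qquad\alpha(a'')=\beta(a').
\]
Then in $\bar A\otimes\bar A$ we have
\[
va\otimes a'=wb\otimes a'=b\otimes wa'=b\otimes va''=vb\otimes a''=0.
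\]
So $v$ kills $\bar A\otimes\bar A$, and $w(a\otimes a')=v(a\otimes a'')=0$ as well.

It follows that $\bar\Delta$ descends to $\bar A$, and that $R\{Y\}\to A$ is a weak equivalence of coalgebras. It also follows that multiplication by $1+v$ and by $1+w$ are coalgebra endomorphisms of $\bar A$. So $R\{S^2\}$ has endomorphisms in $\Ho(\sCoalg_R)$ which act on $H_2=R$ by $1+v$ and by $1+w$.

On the other hand, the scalars induced by endomorphisms of $S^2$ in $\Ho(\LL_R\sSet)$ form the image of an additive map $\Z_R\to R$. This image contains $1$, and all its finitely generated subgroups are cyclic. It cannot contain both $v$ and $w$, because $\Z v\oplus\Z w$ is not cyclic.
\end{proof}

\subsection{}
The next construction will be used again in section \ref{proofC}.

\begin{lemma}\label{fibre}
Let $R\to R'$ be an injective ring homomorphism such that $R'\otimes_RR'\to R'$ is an isomorphism. For every reduced simplicial set $Y$, there is a natural factorization
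\[
\bar R\{Y\}\longrightarrow\bar A\longrightarrow\bar R'\{Y\}
\]
by maps of simplicial non-counital $R$-coalgebras. The first map is a weak equivalence. The second is surjective, and its kernel $\bar T$ satisfies $\bar T\otimes_R R'=0$, $\bar T\otimes\bar A=0$ and $\bar\Delta(\bar T)=0$.
\end{lemma}
\begin{proof}
Put $T=R'/R$. The hypothesis gives $T\otimes R'=0$, and hence $T\otimes T=0$. Let $C$ be the normalized complex of $\bar\Z\{Y\}$, so that $C_0=0$. Define $\bar A$ to be the simplicial module whose normalized complex is the mapping fibre of $R'\otimes C\to T\otimes C$. In degree $m$, this is $(R'\otimes C_m)\oplus(T\otimes C_{m+1})$. We obtain a factorization of simplicial modules in which the first map is a weak equivalence and the second is surjective.

In each simplicial degree, $\bar T$ is a sum of copies of $T$, and $\bar A$ is a sum of copies of $T$ and $R'$. So $\bar T\otimes R'=0$ and $\bar T\otimes\bar A=0$. Hence $\bar A^{\otimes j}\to\bar R'\{Y\}^{\otimes j}$ is an isomorphism for $j\geq2$. Define $\bar\Delta$ as the composite
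\[
\bar A\longrightarrow\bar R'\{Y\}\longrightarrow\bar R'\{Y\}^{\otimes2}\cong\bar A^{\otimes2}.
\]
Coassociativity, cocommutativity and compatibility with the two maps can all be checked in tensor powers of $\bar R'\{Y\}$, where they hold.
\end{proof}

\begin{proposition}\label{dimension}
Let $R$ be Noetherian or reduced. Suppose that $\fp$ is a minimal prime which is not maximal, and that $R_\fp$ is Artinian and Gorenstein. Then $R\{-\}$ is not fully faithful.
\end{proposition}
\begin{proof}
Choose a maximal ideal $\mathfrak m\supset\fp$ and an element $f\in\mathfrak m\setminus\fp$. There is $n\geq1$ with $\ann(f^n)=\ann(f^{n+1})$; in the reduced case we may take $n=1$. Then
\[
R\longrightarrow R'=R[1/f]\times R/f^n
\]
satisfies the hypotheses of Lemma \ref{fibre}. Let $S$ be the strict henselization of $R_\fp$. It is flat over $R$, and $R'\otimes_RS=S$. By Theorem A, $S\{-\}$ is fully faithful. The element $1/f\in S$ is not in the image of $R$, since otherwise $1-fr\in\fp\subset\mathfrak m$ for some $r\in R$.

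Let $Y$ be a reduced model of $K(\Z,2)$, and let $y$ be a normalized cycle which generates $H_4(Y;\Z)\cong\Z$. Take $\bar A$ as in Lemma \ref{fibre}. Lift $(1/f,0)\,y$ to a chain $b\in N_4\bar A$, and put $u=d_0b$. Then $u\in\bar T_3$, and all faces of $u$ vanish. Since $\bar\Delta(u)=0=u\otimes u$, the element $1+u$ is group-like.

Suppose that $R\{-\}$ is fully faithful, and let $A\to A'$ be a fibrant replacement in $\sCoalg_R$. The derived unit $Y\to\rho(A')$ is then an $R$-localization. So $\rho(A')$ is a Kan complex of type $K(\Z_R,2)$, and its third homotopy group vanishes. Hence there is a group-like element $z\in A'_4$ with $d_0z=1+u$ and $d_iz=1$ for $i>0$. The chain $z-1-b$ is a cycle. Its class in $H_4(A')=H_4(Y;R)$ is $ry$ for some $r\in R$.

Now tensor with $S$. By flatness, $S\{Y\}\to A'\otimes S$ is a weak equivalence. Moreover, $\bar A\otimes S=\bar S\{Y\}$, the element $u$ becomes zero, and $b$ becomes $y/f$. So all faces of $z$ are now equal to $1$, and $z$ defines a coalgebra map
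\[
S\{\Delta^4/\partial\Delta^4\}\longrightarrow A'\otimes S.
\]
It sends the fundamental class to $[z-1]=(r+1/f)y\neq0$. But $S\{-\}$ is full, so this morphism comes from a map $S^4\to K(\Z_S,2)$. Every such map is null-homotopic, which is a contradiction.
\end{proof}

\subsection{}
We can now finish the proof of Theorem B. Let $R\neq0$ be Noetherian or reduced, and suppose that $R\{-\}$ is fully faithful.

Let $e\in R$ be idempotent. The element $ea+(1-e)b$ of $R\{a,b\}$ is group-like. The discrete space $\{a,b\}$ is local, so fullness forces this element to be $a$ or $b$. Hence $e\in\{0,1\}$.

Let $\fp$ be a minimal prime. If $R$ is reduced, then $R_\fp$ is a field. If $R$ is Noetherian, then $R_\fp$ is Artinian with socle $\ann(\fp)_\fp$. If this socle were not simple, two elements of $\ann(\fp)$ with linearly independent images would satisfy the hypothesis of Proposition \ref{socle}. So in both cases $R_\fp$ is Artinian and Gorenstein.

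By Proposition \ref{dimension}, every minimal prime of $R$ is maximal. A zero-dimensional ring without non-trivial idempotents is local. Thus $R=R_\fp$, and \S\ref{gorcase} completes the proof.

\begin{remark}\label{examples}
Let $k$ be the maximal Galois pro-$p$ extension of $\F_p(t)$, so that $k=\wp(k)$. By Weissauer's theorem \cite[Chapter 13]{FJ}, its proper finite separable extensions $k'$ are Hilbertian. For these fields, $k'/\wp(k')$ is infinite. So the embedding theorem fails over $k$, although $k$ has no Artin--Schreier extension.

In the other direction, let $\ell$ be a prime dividing $p-1$, and let $G=\Z_p\rtimes\Z_\ell$ with a non-trivial action. This group is projective, so it is the absolute Galois group of a field of characteristic $p$, by a theorem of Lubotzky and van den Dries \cite[Chapter 23]{FJ}. That field satisfies (ii) and is not tame.
\end{remark}

\section{Proof of Theorem C}\label{proofC}

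\subsection{}
For a simplicial abelian group $M$, let $\tau(M)=\Z\oplus M$ be the coalgebra with $\bar\Delta=0$. The functor $\tau$ preserves weak equivalences, so it is defined on the derived category of non-negatively graded complexes.

Let $Y$ be a reduced simplicial set with trivial reduced rational homology. Apply Lemma \ref{fibre} to $\Z\to\Q$. Since $\bar\Q\{Y\}$ is acyclic, $\bar T\to\bar A$ is a weak equivalence. We obtain a natural zigzag of weak equivalences of simplicial coalgebras
\[
\Z\{Y\}\longrightarrow A\longleftarrow\tau(\bar T)\longrightarrow\tau(\bar A)\longleftarrow\tau(\bar\Z\{Y\}).
\]
On such spaces, the chains functor therefore factors through the derived category of abelian groups, where an object is determined up to isomorphism by its homology. Every connected simplicial set has a reduced model, so this proves the first assertion of Theorem C.

Twice the identity of the Moore space $S^3\cup_2e^4$ is essential, but it induces the zero morphism on reduced chains in the derived category. So it has the same image in $\Ho(\sCoalg_\Z)$ as the constant map. Simply connected spaces are $\Z$-local, and the second assertion follows.

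For a concrete instance of the first assertion, let $M=S^2\cup_2e^3$. Then $M\times M$ and the wedge of Moore spaces with the same homology have weakly equivalent integral coalgebras, although their mod $2$ cohomology rings are different.

\subsection{}
We close by noting what is not proved here. Theorem B leaves open the rings which are neither Noetherian nor reduced. On a general site, Theorem A is only a sufficient condition. Finally, the counterexamples of sections \ref{proofB} and \ref{proofC} for connected rings of positive dimension, or for non-Gorenstein rings, pass through non-flat coalgebras. They do not decide the corresponding questions for flat coalgebras \cite{St}, or for the finer weak equivalences of \cite{RWZ, RR}.

\end{document}
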